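\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Extremal K\"ahler manifolds and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of recognizing the projective manifolds which carry an extremal K\"ahler metric in at least one K\"ahler class is shown to be algorithmically unsolvable, even among simply connected manifolds of a fixed dimension with no holomorphic vector fields. No polarization is given: the class is free to vary in the whole real K\"ahler cone.

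\noindent The proof has two parts. In the first, a Diophantine equation is translated into finitely many inequalities between volumes of abelian surfaces in a power of a Kummer surface. In the second, each such system of inequalities is turned into the existence condition for extremal metrics on a blow-up of the product with a flag manifold.
\end{abstract}

\maketitle

\section{Introduction}

Calabi \cite{Cal82} proposed extremal K\"ahler metrics as the higher dimensional counterpart of the constant curvature metrics on Riemann surfaces. They include constant scalar curvature K\"ahler (cscK) metrics, and the two notions agree when there are no holomorphic vector fields. Unlike curves, some projective manifolds have no extremal metric in any K\"ahler class, as Levine \cite{Lev85} discovered. One would therefore like to recognize, from the complex structure alone, the manifolds which do have one. For cscK metrics this can be done on projective bundles over a curve, where the condition is polystability of the bundle \cite{ACGT11}, and Martinez-Garcia \cite{Mar17} has raised the same question for rational surfaces. The answer is not a birational invariant, since by Sj\"ostr\"om Dyrefelt \cite{Sjo26} every projective variety has a cscK model.

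When the class is prescribed, existence is governed by stability. By the works of Boucksom and Jonsson \cite{BouJon25}, Darvas and Zhang \cite{DarZha25} and Trusiani \cite{Tru26}, a polarized manifold is cscK exactly when it is uniformly K-stable modulo automorphisms. The need for computable stability criteria has been stressed by Tian and Zhang \cite{TiaZha26}. These results do not say how to look for a good class. Without vector fields the good classes form an open cone \cite{LebSim94}, and one has to tell whether that cone is empty. We will show that this question about an open set of real classes is at least as hard as solving Diophantine equations.

\begin{thm}\label{thm::main}
From a polynomial $P\in\mathbb Z[x_1,\dots,x_\ell]$ one can compute equations over $\mathbb Q$ for a simply connected projective manifold $X_P$, with no nonzero holomorphic vector fields, which admits an extremal K\"ahler metric if and only if $P$ has a zero in $\mathbb Z^\ell$.
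\end{thm}

Together with the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}, the construction gives the following

\begin{thm}\label{thm::undec}
Let $n$ be a sufficiently large even integer. No algorithm decides whether a smooth projective $n$-fold, given by equations over $\mathbb Q$, admits an extremal K\"ahler metric, and none decides whether it admits a cscK metric. This remains true for simply connected manifolds with no nonzero holomorphic vector fields.
\end{thm}

In fact no algorithm can even list the manifolds without extremal metrics. Thus no effectively checkable system of obstructions can account for all of them. These statements concern the manifold alone, and we make no claim about the problem in which a class is also given. Earlier undecidability results on complex varieties are surveyed by Poonen \cite{Poo14}.

The integers enter through the K\"ahler cone of a Kummer surface $S$ (section \ref{sec::kummer}). This cone has infinitely many walls, and a polynomial inequality can confine a class to small neighborhoods of a discrete set of their intersections. Sections of elliptic surfaces were used as a model of $\mathbb Z$ by Denef \cite{Den78}, and the passage from approximate to exact integral solutions follows Richardson \cite{Ric68}, who used the sine function in place of the K\"ahler cone. The outcome is a finite list of pairs $(A_k,A'_k)$ of abelian surfaces in $S^N$, which we call a volume system (Definition \ref{defn::system}). The link with scalar curvature is the following

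\begin{thm}\label{thm::system}
From a volume system $(A_k,A'_k)_{k=1,\dots,q}$ on $S^N$ one can compute a simply connected projective manifold $X$ over $\mathbb Q$, with no nonzero holomorphic vector fields, with the following properties.
\begin{enumerate}
\item If $X$ is cscK, then some K\"ahler class $\alpha$ on $S^N$ satisfies $\alpha^2\cdot A_k\leq\alpha^2\cdot A'_k$ for all $k$.
\item If some K\"ahler class $\alpha$ on $S^N$ satisfies $\alpha^2\cdot A_k<\alpha^2\cdot A'_k$ for all $k$, then $X$ is cscK.
\end{enumerate}
\end{thm}

The manifold $X$ is a blow-up, and we calculate exactly the Donaldson--Futaki invariants of some of its degenerations (section \ref{sec::blup}). For blow-ups of points the leading term is due to Stoppa \cite{Sto10}, and formulas including the isotropy weights were given by Della Vedova and Zuddas \cite{DelZud12} and Sz\'ekelyhidi \cite{Sze12}. It is the isotropy term that allows us to compare volumes. The metrics are obtained (section \ref{sec::extremal}) from the blow-up theorem of Boucksom, Jonsson and Trusiani \cite{BJT24} and the deformation theorem of LeBrun and Simanca \cite{LebSim94}.

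\section{K\"ahler classes on a Kummer surface}\label{sec::kummer}

Let $\Sigma$ be the elliptic curve $y^2=x^3-x$, whose $2$-torsion points are rational, and let $S$ be the minimal resolution of $(\Sigma\times\Sigma)/\pm1$. Denote by $D_{ij}$, for $i,j\in\Sigma[2]$, the sixteen exceptional curves and by $\Delta$ their sum. Fix two distinct points $y_0,y_1\in S(\mathbb Q)$.

The maps $(u,v)\mapsto u$ and $(u,v)\mapsto v-mu$, for $m\in\mathbb Z$, induce elliptic pencils on $S$. Their fiber classes $F$ and $\Gamma_m$ are pulled back from the quotient, so they are orthogonal to $\Delta$, and a calculation on $\Sigma\times\Sigma$ gives
\begin{equation}\label{eq::gamma}
\Gamma_m=\Gamma_0+m(\Gamma_1-\Gamma_0)+m(m-1)F,\qquad \Gamma_m\cdot F=2,\qquad \Gamma_m\cdot\Gamma_k=2(m-k)^2.
\end{equation}
Adding the four singular fibers of the pencil $\Gamma_m$ we get
\begin{equation}\label{eq::R}
4\Gamma_m=2R_m+\Delta,
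\end{equation}
where $R_m$ is a sum of four disjoint $(-2)$-curves. The same holds for $F$.

We need four more pencils. Let $F_i$ and $G_j$ be the rational curves coming from $\{i\}\times\Sigma$ and $\Sigma\times\{j\}$. For two-element subsets $I,I'\subset\Sigma[2]$, the divisor
$$\sum_{i\in I}F_i+\sum_{j\in I'}G_j+\sum_{(i,j)\in I\times I'}D_{ij}$$
is a cycle of eight $(-2)$-curves. It is nef of square zero, and it is primitive because it has degree one on $D_{ij}$ for $i\in I$, $j\notin I'$. Hence it moves in an elliptic pencil \cite[Chapter 2]{Huy16}. Split $\Sigma[2]$ into two halves and let $I,I'$ run over them. The resulting classes $\Phi_1,\dots,\Phi_4$ satisfy
\begin{equation}\label{eq::phi}
\Phi_1+\dots+\Phi_4=4F+4\Gamma_0-\Delta.
\end{equation}

For a K\"ahler class $\alpha$ on $S$ we set
$$x(\alpha)=\frac{\alpha\cdot(\Gamma_0-\Gamma_1)}{2\,\alpha\cdot F},\qquad \delta(\alpha)=\frac{\alpha\cdot(\Phi_1+\dots+\Phi_4)}{4\,\alpha\cdot F}-1-x(\alpha)-x(\alpha)^2.$$

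\begin{prop}\label{prop::integers}
Every K\"ahler class $\alpha$ on $S$ satisfies $\dist(x(\alpha),\mathbb Z)<2\delta(\alpha)$. Conversely, for each $m\in\mathbb Z$ there are K\"ahler classes with $x(\alpha)=m$ and $\delta(\alpha)$ arbitrarily small.
\end{prop}

\begin{proof}
By \eqref{eq::gamma}, \eqref{eq::R} and \eqref{eq::phi}, for every integer $m$ we have
\begin{equation}\label{eq::parabola}
0<\tfrac12\,\alpha\cdot R_m=\alpha\cdot\left(\Gamma_m-\tfrac14\Delta\right)=(\alpha\cdot F)\bigl((m-x)(m-x-1)+\delta\bigr).
\end{equation}
Choosing $m$ with $f=m-x\in[0,1)$ we get $\delta>f(1-f)\geq\frac12\dist(x,\mathbb Z)$.

Now let $\alpha_t=\Gamma_m+\Gamma_{m+1}-t\Delta$. This class is ample for small $t>0$, since $\alpha_0$ is the pull-back of an ample class on the quotient. The class $\alpha_{1/4}=\Gamma_{m+1}+\frac12R_m$ has degree zero on each component of $R_m$, hence it is nef. Thus $\alpha_t$ is ample for $0<t<\frac14$. From \eqref{eq::gamma} and \eqref{eq::parabola} we find $x(\alpha_t)=m$ and $\delta(\alpha_t)=\frac12-2t$.
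\end{proof}

A K\"ahler class $\alpha$ on $S^N$ is an $N$-tuple $(\alpha_\nu)$ of K\"ahler classes on $S$. In the rest of this section, a \emph{curve} is a smooth member, defined over $\mathbb Q$, of one of the pencils $F,\Gamma_m,\Phi_i$ on a specified factor.

\begin{defn}\label{defn::system}
A \emph{split surface} $A\subset S^N$ is the product of two curves $C,C'$ in different factors with the point $y_0$ in each remaining factor. Its volume is $\alpha^2\cdot A=2(\alpha\cdot C)(\alpha\cdot C')$.

A \emph{volume system} is a nonempty finite list of pairs $(A_k,A'_k)_{k=1,\dots,q}$ of split surfaces. A \emph{solution} is a K\"ahler class $\alpha$ with $\alpha^2\cdot A_k\leq\alpha^2\cdot A'_k$ for all $k$. It is \emph{strict} if all these inequalities are strict.
\end{defn}

A split surface has trivial normal bundle. Clearly, adding unused factors does not affect the existence of solutions or of strict solutions.

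\begin{prop}\label{prop::encoding}
From $P\in\mathbb Z[x_1,\dots,x_\ell]$ one can compute a volume system which has a strict solution if $P$ has an integral zero, and no solution otherwise. If $P$ depends polynomially on a further integer parameter $k$, then $N$ and $q$ can be taken independent of $k$.
\end{prop}

\begin{proof}
Let $D$ be the degree of $P$, let $h$ be the sum of the absolute values of its coefficients, and put $B(x)=1+Dh(2+\sum x_\nu^2)^D$. By the mean value theorem, $|P(y)-P(x)|\leq B(x)\|y-x\|_\infty$ whenever $\|y-x\|_\infty\leq1$. For a K\"ahler class on $S^\ell$ write $x_\nu=x(\alpha_\nu)$, $\delta_\nu=\delta(\alpha_\nu)$ and
$$Q=1-4P(x)^2-8B(x)(\delta_1+\dots+\delta_\ell).$$
Suppose $Q\geq0$. The $\delta_\nu$ are positive by Proposition \ref{prop::integers}, so $|P(x)|\leq\frac12$, and there is $y\in\mathbb Z^\ell$ with $\|y-x\|_\infty\leq1/(4B(x))$. Then $|P(y)|\leq\frac34$, whence $P(y)=0$. Conversely, if $P$ has an integral zero, the same proposition gives a K\"ahler class with $Q>0$.

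It remains to express the sign of $Q$ by a volume system. Add two factors, and let $|C|$ be the area of a curve $C$ divided by the area of $F$ in the factor $\ell+1$. For curves outside the factor $\ell+2$, an inequality $|C|\leq|C'|$ is a comparison of two split surfaces, as one sees by multiplying both curves by $F$ in that factor. The same is true of $|C||C'|\leq|C''|$ and of its reverse, provided that $C,C'$ are in different factors and $C''$ is not in the factor $\ell+1$.

After multiplication by a power of the product of the numbers $2|F|$ over the first $\ell$ factors, $Q$ takes the form $g_+-g_-$. Here $g_\pm$ are nonzero polynomials with nonnegative integer coefficients in the numbers $|C|$, for curves $C$ in those factors. Call a \emph{majorant} of such a polynomial $g$ a finite set of new factors and inequalities, with a curve $C$ in one of the new factors, such that:
\begin{itemize}
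\item $|C|\geq g$ for every solution;
\item every K\"ahler class on the first $\ell+2$ factors extends to strict solutions with $|C|$ arbitrarily close to $g$.
\end{itemize}
We construct majorants by induction on an expression for $g$, using disjoint sets of factors for its two operands and one new factor at each step. Below, $F$ and $\Gamma_m$ lie in that new factor.

If $g=|C'|$ is a variable or the constant $1$, impose $|F|\geq|C'|$ and take $C=F$. If $g=g'g''$, and $C',C''$ come from majorants of $g',g''$, impose $|F|\geq|C'||C''|$ and take $C=F$. If $g=g'+g''$, impose
$$|F|\geq|C'|,\qquad|\Gamma_0|\geq|C''|,\qquad|\Gamma_1|\geq|\Gamma_{-1}|$$
and take $C=\Gamma_1$. In this last case the first property follows from $\Gamma_1+\Gamma_{-1}=2F+2\Gamma_0$. As for the second, given $u,v>0$ the class $\frac12(u\Gamma_0+vF)-t\Delta$ is K\"ahler for small $t>0$, and it gives $F,\Gamma_0,\Gamma_{\pm1}$ the areas $u,v,u+v$. Since $F,\Gamma_0,\Gamma_1$ are linearly independent, a small perturbation makes the three inequalities strict.

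Minorants are defined and constructed by reversing the inequalities. The required system consists of a majorant $C_-$ of $g_-$, a minorant $C_+$ of $g_+$, and the inequality $|C_-|\leq|C_+|$.

If there is a parameter $k$, treat it as one more variable in the definition of $B$. Then replace it in $Q$ by $(|\Gamma_{k+1}|-|\Gamma_k|-|\Gamma_1|+|\Gamma_0|)/(2|F|)$, evaluated on the first factor. This quotient equals $k$ by \eqref{eq::gamma}. Now $k$ affects only the choice of two curves, and not the shape of the system.
\end{proof}

\section{Blow-up of abelian surfaces}\label{sec::blup}

Let $(A_k,A'_k)_{k=1,\dots,q}$ be a volume system on $Y=S^N$, and set $r=3q+4$. Give $\mathbb C^{2r}$ a symplectic basis $u_{\pm1},\dots,u_{\pm r}$, and let $Z$ be the manifold of isotropic flags $U_1\subset U_3$ with $\dim U_i=i$. It has dimension $e=6r-10$, and its holomorphic vector fields form the Lie algebra of $\Sp(2r,\mathbb C)$ \cite{Dem77}. In terms of the tautological bundles, each class in $H^2(Z,\mathbb R)$ has the form
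\begin{equation}\label{eq::beta}
\beta=-a\,c_1(U_1)-b\,c_1(U_3/U_1),
\end{equation}
and it is K\"ahler if and only if $a>b>0$. The class $c_1(Z)$ corresponds to $(a,b)=(2r,2r-3)$. The fixed points of the diagonal torus $T$ are the flags
$$[i;j,k]=\bigl(\langle u_i\rangle\subset\langle u_i,u_j,u_k\rangle\bigr),\qquad |i|,|j|,|k|\ \text{distinct}.$$
Let $\Pi$ be the set of fixed flags contained in $H=\langle u_{-1},\dots,u_{-r},u_r\rangle$, and let $p_*=[r;-1,-2]\in\Pi$.

Put $M=Y\times Z$, $n=\dim M$, $c=n-2$ and $J=2q+3+|\Pi|$. After adding factors to $Y$, we can assume that the last two factors contain none of the curves of the system, and that
\begin{equation}\label{eq::large}
c\geq8r,\qquad c\geq2J.
\end{equation}
Set $A_0=A_1$, and let $A_*$ be obtained from $A_0$ by changing its last two coordinates from $(y_0,y_0)$ to $(y_1,y_1)$. For $z\in Z$, let $\pi:X_z\to M$ be the blow-up of the following $J$ disjoint surfaces:
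\begin{enumerate}
\item[(a)] $A_k\times[3k+1;-3k-2,-3k-3]$ and $A'_k\times[-3k-1;3k+2,3k+3]$, for $k=1,\dots,q$;
\item[(b)] $A_0\times[1;-2,-3]$, $A_0\times[2;-1,-3]$ and $A_0\times[3;-1,-2]$;
\item[(c)] $A_0\times p$ for $p\in\Pi\setminus\{p_*\}$, and $A_*\times z$.
\end{enumerate}
We denote these centers by $B_j$, the last one by $B_*$, and the exceptional divisors by $E_j$. The $X_z$ form a smooth family of simply connected projective manifolds. The manifold of Theorem \ref{thm::system} is $X=X_{z_*}$, where
$$z_*=\bigl(\langle u\rangle\subset\langle u,u_{-1},u_{-2}\rangle\bigr),\qquad u=u_r+u_{-1}+\dots+u_{-r}.$$
All these data are defined over $\mathbb Q$, and equations for $X$ can be found by elimination. The flag $z_*$ is contained in $H$, and $p_*$ is in the closure of its $T$-orbit. Thus there are points $z$ arbitrarily close to $p_*$ with $X_z\simeq X$.

\begin{prop}\label{prop::fields}
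The holomorphic vector fields of $X_{p_*}$ form the Lie algebra $\mathfrak t$ of $T$, while $X$ has no nonzero holomorphic vector fields.
\end{prop}

\begin{proof}
Vector fields on the blow-up are vector fields on $M$ tangent to the centers. Since $Y$ has none, they are the elements of $\mathfrak{sp}(2r,\mathbb C)$ which fix all the listed flags. Let $\mathfrak g$ be the stabilizer of the flags other than $z$. It is the sum of $\mathfrak t$ and some root spaces.

By (c), $\mathfrak g$ preserves the lines spanned by $u_{-1},\dots,u_{-r},u_r$. This leaves only root vectors sending $u_i$ to $u_{-j}$ and $u_j$ to $u_{-i}$, with $1\leq i,j<r$. Such a vector moves a flag in (a) or (b). This is clear if $u_i$ or $u_j$ spans the line of one of them. Otherwise, one of the flags carrying a surface $A'_k$ has $u_i\in U_3$ and $u_{-j}\notin U_3$. Hence $\mathfrak g=\mathfrak t$. Finally, no nonzero element of $\mathfrak t$ preserves $\langle u\rangle$.
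\end{proof}

Every real $(1,1)$-class on $X_z$ can be written as
\begin{equation}\label{eq::class}
\Omega=\pi^*(\alpha+\beta)-\sum_j\varepsilon_jE_j.
\end{equation}
If $\Omega$ is K\"ahler, then $\alpha$ and $\beta$ are K\"ahler and $\varepsilon_j>0$. The two unused factors of $Y$ serve to prove the following

\begin{prop}\label{prop::cone}
If the class \eqref{eq::class} is K\"ahler on $X_z$ for one $z\in Z$, then it is K\"ahler for every $z$.
\end{prop}

\begin{proof}
Fix a product K\"ahler form $\omega\in\alpha+\beta$ which is invariant under the compact symplectic group. We claim that $\Omega$ is K\"ahler if and only if there is a quasi-plurisubharmonic function $\varphi$ on $M$, locally bounded off the centers, with
\begin{equation}\label{eq::poles}
\omega+dd^c\varphi\geq\eta\,\omega\ \text{ for some }\eta>0,\qquad\varphi=\varepsilon_j\log\dist(\cdot,B_j)+O(1)\ \text{ near }B_j.
\end{equation}
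In one direction, push forward a K\"ahler form. In the other, $\Omega-\eta\pi^*[\omega]$ contains a positive current with bounded potentials, so it is nef \cite{Dem92}. Since $\Omega+C\pi^*[\omega]$ is K\"ahler for large $C$, so is $\Omega$.

Suppose that $\varphi$ satisfies \eqref{eq::poles} for $z$, and let $g$ belong to the compact group, which is transitive on $Z$. Write the points of $M$ as $(m,y,y')$, where $y,y'$ are the last two coordinates of $Y$. Choose $(m_*,y_1,y_1)\in B_*$, and choose $(m_0,y_0,y_0)$ in a center whose $\varepsilon_j$ is largest among $j\neq*$. Let $\tilde\varphi$ be the maximum of the four functions
\begin{align*}
&\varphi(m,y,y_0)+\varphi(m_*,y_1,y'),&&\varphi(m,y_0,y')+\varphi(m_*,y,y_1),\\
&\varphi(g^{-1}m,y,y_1)+\varphi(m_0,y_0,y'),&&\varphi(g^{-1}m,y_1,y')+\varphi(m_0,y,y_0).
\end{align*}
In each of them the two summands depend on complementary sets of variables. Hence each satisfies the inequality in \eqref{eq::poles}, and so does $\tilde\varphi$.

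The first two functions are both infinite exactly on the $B_j$ with $j\neq*$ and on $\{y=y'=y_1\}$. On the latter set, the third is infinite only along $gB_*$. Thus $\tilde\varphi$ is locally bounded off the new centers. Near $B_j$, for $j\neq*$, the maximum of the first two functions has the required singularity, and by the choice of $m_0$ the other two exceed it by at most a constant. Near $gB_*$ the same holds with the two pairs exchanged. Therefore $\tilde\varphi$ satisfies \eqref{eq::poles} for $gz$.
\end{proof}

From now on $\Omega$ is a K\"ahler class. Let $V_j=\alpha^2\cdot B_j$, let $s=n\,c_1(X_z)\cdot\Omega^{n-1}/\Omega^n$ be the average scalar curvature, and let $s_Z$ be the same quantity for $(Z,\beta)$. Put $\kappa=c(c-1)$ and $\mu=\min(a-b,b)$. The centers have trivial normal bundles, and $c_1(X_z)=\pi^*c_1(Z)-(c-1)\sum E_j$. Hence
\begin{equation}\label{eq::s}
s=\frac{s_Z(\alpha+\beta)^n-\binom n2\kappa\sum V_j\varepsilon_j^{c-1}}{(\alpha+\beta)^n-\binom n2\sum V_j\varepsilon_j^c},
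\end{equation}
where the denominator is $\Omega^n$. We introduce the functions
\begin{equation}\label{eq::functions}
\begin{aligned}
w(\varepsilon)&=\varepsilon^{c-1}(\kappa-s\varepsilon),&\qquad\theta(\varepsilon)&=\frac{\varepsilon}{c+1}\cdot\frac{\kappa-2-s\varepsilon}{\kappa-s\varepsilon},\\
a(\varepsilon)&=a-2r\,\theta(\varepsilon),&b(\varepsilon)&=b-(2r-3)\,\theta(\varepsilon).
\end{aligned}
\end{equation}

\begin{prop}\label{prop::bounds}
In the situation above, all $\varepsilon_j$ belong to $(0,\mu)$. On this interval we have $w>0$ and $a(\varepsilon)>b(\varepsilon)>0$, and the functions $\theta(\varepsilon)$ and $w(\varepsilon)b(\varepsilon)$ are strictly increasing.
\end{prop}

\begin{proof}
Through each point of $Z$ there are smooth curves of degrees $a-b$ and $b$, obtained by moving only $U_1$ or only $U_3$. Testing $\Omega$ on their proper transforms gives $\varepsilon_j<\mu$. If $\beta_0$ is the integral ample class with $(a,b)=(2,1)$, then $\beta-\mu\beta_0$ and $2r\beta_0-c_1(Z)$ are nef. Thus $\beta^e\geq\mu^e$ and $0<s_Z\leq2re/\mu$.

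Let $d=2N$. The proper transform of the copy of $Y$ containing $B_j$ has positive volume, so $\alpha^d>\binom d2V_j\varepsilon_j^{d-2}$. It follows that
$$(\alpha+\beta)^n=\binom nd\alpha^d\beta^e>\binom nd\binom d2V_j\varepsilon_j^c=\binom ce\binom n2V_j\varepsilon_j^c.$$
Since $\binom ce\geq c\geq2J$, the denominator in \eqref{eq::s} is at least $\frac12(\alpha+\beta)^n$. Therefore $s\leq2s_Z$, and by \eqref{eq::large} we get $s\mu\leq24r^2\leq\kappa/2$.

On $(0,\mu)$ we now have $\kappa-s\varepsilon\geq\kappa/2$, whence $w>0$ and
$$0<\theta'(\varepsilon)=\frac1{c+1}\left(1-\frac{2\kappa}{(\kappa-s\varepsilon)^2}\right)<\frac1{8r}.$$
In particular $\theta<\mu/(8r)$, so that $b(\varepsilon)>3b/4$ and $a(\varepsilon)-b(\varepsilon)=a-b-3\theta>0$. Finally
$$\varepsilon\frac{d}{d\varepsilon}\log\bigl(w(\varepsilon)b(\varepsilon)\bigr)=c-1-\frac{s\varepsilon}{\kappa-s\varepsilon}-\frac{(2r-3)\varepsilon\theta'}{b(\varepsilon)}>c-3>0.\qedhere$$
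\end{proof}

Next we describe the degenerations. Given $\xi\in\mathbb Z^r$, put $\xi_{-i}=-\xi_i$ and consider the symplectic bundle
$$\mathcal U=\bigoplus_{0<|i|\leq r}\mathcal O_{\mathbb P^1}(-\xi_i[0])\,u_i,$$
which is trivialized over $\mathbb P^1\setminus\{0\}$. Let $\mathcal Z\to\mathbb P^1$ be its bundle of isotropic flags. A constant flag extends to subbundles $\mathcal U_1\subset\mathcal U_3$, that is, to a section of $\mathcal Z$. For the flag of the center $B_j$ we write
$$d_j=-\deg\mathcal U_1,\qquad d'_j=-\deg(\mathcal U_3/\mathcal U_1).$$
For the fixed flag $[i;k,l]$ these numbers are $\xi_i$ and $\xi_k+\xi_l$.

Let $\mathcal X$ be the blow-up of $Y\times\mathcal Z$ along the closures $\mathcal B_j\simeq B_j\times\mathbb P^1$ of the sets $B_j\times(\mathbb P^1\setminus\{0\})$. These closures are disjoint. The $\mathbb C^*$-action on $\mathbb P^1$ lifts to $\mathcal X$, which is equivariantly a product with fiber $X_z$ away from $0$. The central fiber is $X_{z'}$ for some $z'\in Z$. Formulas \eqref{eq::beta} and \eqref{eq::class} define a class $\bar\Omega$ on $\mathcal X$. By Proposition \ref{prop::cone} it is K\"ahler on every fiber, so it becomes K\"ahler after adding a large multiple of the fiber class. Thus $(\mathcal X,\bar\Omega)$ is a test configuration for $(X_z,\Omega)$ in the sense of \cite{DerRos17,Sjo18}. Its Donaldson--Futaki invariant, which is unaffected by adding fibers, is
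$$\DF(\xi)=K_{\mathcal X/\mathbb P^1}\cdot\bar\Omega^n+\frac s{n+1}\,\bar\Omega^{n+1}.$$
For $z=p_*$ this is a product configuration, and $\DF(\xi)$ is the classical Futaki invariant of $\xi\in\mathfrak t$ up to a nonzero constant.

\begin{thm}\label{thm::DF}
In the situation above we have
\begin{equation}\label{eq::DF}
\DF(\xi)=\binom n2\sum_jV_j\,w(\varepsilon_j)\bigl(a(\varepsilon_j)\,d_j+b(\varepsilon_j)\,d'_j\bigr).
\end{equation}
\end{thm}

\begin{proof}
On the section of $\mathcal Z$ given by $B_j$, the class $\beta$ has degree $\phi_j=ad_j+bd'_j$ and the normal bundle has degree $\lambda_j=2rd_j+(2r-3)d'_j$. Hence the normal bundle of $\mathcal B_j$ has total Chern class $1+\lambda_j f$, where $f$ is the fiber class. If $\mathcal E_j$ is the exceptional divisor and $\gamma$ is pulled back from $Y\times\mathcal Z$, then
$$\gamma\cdot(-\mathcal E_j)^c=-\int_{\mathcal B_j}\gamma,\qquad\gamma\cdot(-\mathcal E_j)^{c+1}=\lambda_j\int_{B_j}\gamma,$$
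and all other positive powers of $\mathcal E_j$ give zero. Moreover $(\alpha+\beta)^{n+1}=0$, because a symplectic bundle on $\mathbb P^1$ is topologically trivial. Since $\int_{\mathcal B_j}(\alpha+\beta)^3=3V_j\phi_j$, we get
\begin{equation}\label{eq::top}
\frac{\bar\Omega^{n+1}}{n+1}=\binom n2\sum_jV_j\left(\frac{\varepsilon_j^{c+1}}{c+1}\lambda_j-\varepsilon_j^c\phi_j\right).
\end{equation}
Replacing $\bar\Omega$ by $\bar\Omega-tK_{\mathcal X/\mathbb P^1}$ leaves $\alpha$ unchanged, adds $t\lambda_j$ to $\phi_j$ and adds $t(c-1)$ to $\varepsilon_j$. Differentiating \eqref{eq::top} at $t=0$ we obtain
$$K_{\mathcal X/\mathbb P^1}\cdot\bar\Omega^n=\binom n2\sum_jV_j\left(\kappa\,\varepsilon_j^{c-1}\phi_j-(c-2)\,\varepsilon_j^c\lambda_j\right).$$
As $(c+1)(c-2)=\kappa-2$, these two formulas give $\DF(\xi)=\binom n2\sum V_jw(\varepsilon_j)(\phi_j-\theta(\varepsilon_j)\lambda_j)$, which is \eqref{eq::DF}.
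\end{proof}

\section{Extremal metrics}\label{sec::extremal}

Let $X$ be the manifold attached to a volume system in section \ref{sec::blup}, and let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\mathbb Z^r$. Since we must allow transcendental classes, we use semistability in the following form.

\begin{thm}[Dervan and Ross \cite{DerRos17}, Sj\"ostr\"om Dyrefelt \cite{Sjo18}]\label{thm::semistable}
If a K\"ahler class on a compact complex manifold contains a cscK metric, then every test configuration for that class has nonnegative Donaldson--Futaki invariant.
\end{thm}

\begin{prop}\label{prop::necessary}
If the class \eqref{eq::class} contains a cscK metric on $X$, then $\alpha$ is a solution of the volume system.
\end{prop}

\begin{proof}
Take $\xi=\mathbf e_i$ with $i<r$. Every vector of $H$ is then a global section of $\mathcal U$. Hence a flag contained in $H$ has $\deg\mathcal U_1\geq0$ and $\deg\mathcal U_3\geq0$, that is, $d_j\leq0$ and $d_j+d'_j\leq0$. By Proposition \ref{prop::bounds}, each center of type (c) makes a nonpositive contribution to \eqref{eq::DF}. By Theorem \ref{thm::semistable}, the total contribution of the centers of types (a) and (b) is therefore nonnegative.

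For $i=1,2,3$ only the centers of type (b) contribute. Adding these three inequalities we get
$$\sum_{\text{type (b)}}V_j\,w(\varepsilon_j)\bigl(a(\varepsilon_j)-2b(\varepsilon_j)\bigr)\geq0.$$
Thus $a(\varepsilon_j)\geq2b(\varepsilon_j)$ for some $j$, and
$$(2r-3)a-2rb=(2r-3)\,a(\varepsilon_j)-2r\,b(\varepsilon_j)\geq(2r-6)\,b(\varepsilon_j)>0.$$
This means that $(a-2r\theta)/(b-(2r-3)\theta)$ has positive derivative in $\theta$. Consequently $a(\varepsilon)/b(\varepsilon)$ is strictly increasing on $(0,\mu)$.

Now fix $k$, and let $(V,\varepsilon)$ and $(V',\varepsilon')$ be the data of the centers of type (a) carrying $A_k$ and $A'_k$. The inequalities for $i=3k+1$ and $i=3k+2$ read
$$Vw(\varepsilon)a(\varepsilon)\geq V'w(\varepsilon')a(\varepsilon'),\qquad Vw(\varepsilon)b(\varepsilon)\leq V'w(\varepsilon')b(\varepsilon').$$
Dividing the first by the second we get $\varepsilon\geq\varepsilon'$. Since $w(\varepsilon)b(\varepsilon)$ is increasing, the second then gives $V\leq V'$.
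\end{proof}

For the converse we recall two results. The first is a special case of \cite[Corollary B]{BJT24}, which builds on a line of work including \cite{ArePac06,SeySze20}.

\begin{thm}[Boucksom, Jonsson and Trusiani]\label{thm::BJT}
Let $(M,\omega)$ be a compact extremal K\"ahler manifold, with $\omega$ invariant under a maximal compact torus of the reduced automorphism group. Let $\pi:\tilde M\to M$ be the blow-up of an invariant submanifold. Suppose that $\omega_i$ are invariant K\"ahler forms on $\tilde M$ which converge smoothly to $\pi^*\omega$ and satisfy $\omega_i\geq(1-o(1))\pi^*\omega$. Then $[\omega_i]$ contains an extremal metric for all large $i$.
\end{thm}

\begin{thm}[LeBrun and Simanca \cite{LebSim94}]\label{thm::LS}
Let $\Omega$ be the class of a cscK metric on a compact complex manifold. Suppose that the Futaki invariant is nondegenerate at $\Omega$, meaning that for each nonzero holomorphic vector field its differential with respect to the K\"ahler class is nonzero there. Then every sufficiently small deformation of the manifold carries a cscK metric.
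\end{thm}

\begin{prop}\label{prop::sufficient}
If the volume system has a strict solution, then $X$ is cscK.
\end{prop}

\begin{proof}
We will produce a cscK class on $X_{p_*}$ with nondegenerate Futaki invariant. Since $X$ is an arbitrarily small deformation of $X_{p_*}$, Theorem \ref{thm::LS} will conclude the proof. Fix a strict solution $\alpha$, take $(a,b)=(3,1)$, and write $V_0=\alpha^2\cdot A_0$.

First we choose the $\varepsilon_j$ so that the Futaki invariant vanishes. For the moment regard $s$ in \eqref{eq::functions} as a free parameter in $I=[s_Z-1,s_Z+1]$, and let $t>0$ be small. We will arrange that, for each $\xi=\mathbf e_i$ with $i<r$, the centers of types (a) and (b) contribute $t^c$ to the sum in \eqref{eq::DF}, and those of type (c) contribute $-t^c$.

For a pair of type (a), with volumes $V<V'$, the conditions are
$$Vw(\varepsilon)a(\varepsilon)-V'w(\varepsilon')a(\varepsilon')=t^c=V'w(\varepsilon')b(\varepsilon')-Vw(\varepsilon)b(\varepsilon).$$
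They are equivalent to
$$Vw(\varepsilon)-V'w(\varepsilon')=\frac{4r-3}{4r-9}\,t^c,\qquad V(w\theta)(\varepsilon)-V'(w\theta)(\varepsilon')=\frac4{4r-9}\,t^c.$$
Substitute $\varepsilon=tx$ and $\varepsilon'=tx'$, and divide the two equations by $t^{c-1}$ and $t^c$ respectively. We get a polynomial system in $(x,x',t,s)$ which at $t=0$ reduces to
$$Vx^{c-1}=V'x'^{\,c-1},\qquad Vx^c-V'x'^{\,c}=\frac{4(c+1)}{(4r-9)(\kappa-2)}.$$
Because $V<V'$, this has a unique positive solution, and $x>x'$. The Jacobian determinant there is a nonzero multiple of $x-x'$. By the implicit function theorem the solution persists for small $t$ and all $s\in I$.

Give the three centers of type (b) a common size $\varepsilon$ satisfying
$$V_0\,w(\varepsilon)\bigl(a(\varepsilon)-2b(\varepsilon)\bigr)=t^c.$$
The centers of type (c) lie over the points of $\Pi$, one over each, and we give them a common size as well. The set $\Pi$ is preserved by permutations of the indices $1,\dots,r-1$ and by the exchange of $r$ with $-r$. Hence these centers contribute zero for $\xi=\mathbf e_r$, as do all the others. For $i<r$ the required condition is
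$$V_0\,w(\varepsilon)\bigl(m\,a(\varepsilon)+m'\,b(\varepsilon)\bigr)=t^c,$$
with positive integers $m,m'$ independent of $i$. In both equations the left-hand side is $\varepsilon^{c-1}$ times a smooth function which is positive at $\varepsilon=0$. So each has a unique small positive solution.

The resulting sizes $\varepsilon_j(s,t)$ are continuous in $s$, and they tend to zero with $t$ uniformly on $I$. For small $t$, the right-hand side of \eqref{eq::s} is therefore a continuous map from $I$ to itself. Choosing a fixed point we obtain a class $\Omega_t$ for which $s$ is the true average scalar curvature. By Theorem \ref{thm::DF} and Proposition \ref{prop::fields}, its Futaki invariant vanishes.

Next we find the metric. The class $\alpha+\beta$ contains the product $\omega$ of a Ricci-flat metric \cite{Yau78} and a homogeneous one. It is cscK and invariant under the compact form of $T$, which is a maximal torus and preserves the centers. Choose $\eta>0$ and invariant forms $\chi_j$ in the classes $-E_j$, supported near $E_j$, such that $\pi^*\omega+\eta\chi_j$ is semipositive and is positive along $E_j$. The forms $\pi^*\omega+\sum\varepsilon_j\chi_j$ are then K\"ahler for small $t$, converge to $\pi^*\omega$, and are bounded below by $(1-\sum\varepsilon_j/\eta)\pi^*\omega$. Applying Theorem \ref{thm::BJT} along a sequence $t\to0$, we find arbitrarily small $t$ for which $\Omega_t$ contains an extremal metric. This metric is cscK because the Futaki invariant vanishes \cite{Cal85}.

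Finally we check nondegeneracy. Vary only the sizes $\varepsilon_p$, $p\in\Pi$, of the centers of type (c), with $\sum\dot\varepsilon_p=0$. These centers have the same volume and the same size $\varepsilon$, so $\dot s=0$ by \eqref{eq::s}. The derivative of \eqref{eq::DF} is thus
$$\binom n2V_0\sum_{p\in\Pi}\dot\varepsilon_p\,(\tilde a\,d_p+\tilde b\,d'_p),$$
where $\tilde a$ and $\tilde b$ are the derivatives of $w(\varepsilon)a(\varepsilon)$ and $w(\varepsilon)b(\varepsilon)$. For small $t$ we have $\tilde a>0$. Given $1\leq i\leq r$, choose distinct positive indices $k,l<r$ different from $i$. Take $\dot\varepsilon_p=1$ at $[r;-k,-l]$, $\dot\varepsilon_p=-1$ at $[-i;-k,-l]$, and zero elsewhere. The derivative is then a nonzero multiple of $\xi_r+\xi_i$. These $r$ linear forms are a basis of $\mathfrak t^*$, so by Proposition \ref{prop::fields} the Futaki invariant is nondegenerate.
\end{proof}

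Propositions \ref{prop::fields}, \ref{prop::necessary} and \ref{prop::sufficient} prove Theorem \ref{thm::system}. Applying it to the system of Proposition \ref{prop::encoding} we get Theorem \ref{thm::main}. Theorem \ref{thm::undec} is a consequence of the following

\begin{cor}\label{cor::re}
Let $W\subset\mathbb N$ be recursively enumerable. For every sufficiently large even $n$ there is a computable sequence $X_k$ of simply connected projective $n$-folds over $\mathbb Q$, with no nonzero holomorphic vector fields, such that $X_k$ admits an extremal metric if and only if $k\in W$.
\end{cor}

\begin{proof}
By \cite{Mat93} there is an integer polynomial $P(k,x_1,\dots,x_\ell)$ which has a zero $x\in\mathbb Z^\ell$ exactly when $k\in W$. By Proposition \ref{prop::encoding}, the numbers $N$ and $q$ of the corresponding volume systems do not depend on $k$. Hence neither does $n=2N+6r-10$. Each further unused factor raises $n$ by two.
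\end{proof}

Taking for $W$ the halting set, we see that the set of $k$ for which $X_k$ has no extremal metric is not recursively enumerable, as claimed in the introduction.

\begin{ex}
Consider on one factor of $S^2$ the two inequalities $\alpha\cdot\Gamma_0\leq\alpha\cdot F$ and $\alpha\cdot\Gamma_m\leq\alpha\cdot F$. Multiplying by a curve in the other factor we get a volume system. For $m=1$ the class $\Gamma_0+\Gamma_1-\frac18\Delta$ gives a strict solution, so $X$ is cscK. For $m=4$ there is no solution, because $\Gamma_0+\Gamma_4=2\Gamma_2+8F$, so $X$ has no extremal metric in any class. The two manifolds are blow-ups of the same $M$, and their lists of centers differ in a single abelian surface.
\end{ex}

\begin{ex}
By \cite{Mat93} one can write down a polynomial $P$ for which it is provable in ZFC that $P$ has an integral zero if and only if ZFC is inconsistent. Suppose that ZFC is consistent. Then the projective manifold $X_P$ has no extremal K\"ahler metric, and by G\"odel's second incompleteness theorem this fact cannot be proved in ZFC.
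\end{ex}

\end{document}
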